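\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arcosh}{arcosh}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\gap}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal spectral gap for fractional Schr\"odinger operators]{The optimal spectral gap bound for fractional Schr\"odinger operators with symmetric single-well potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $(-\Delta)^{\alpha/2}+V$ on a bounded interval with zero exterior condition, where $V$ is a symmetric single-well potential. For $\alpha\in[1,2)$ we prove that the gap $\lambda_2-\lambda_1$ is smallest for constant $V$. This is the fractional version of the Ashbaugh--Benguria inequality, and it gives the optimal constant in a theorem of Kaleta. We also show that a positive lower bound independent of $V$ exists if and only if $\alpha>1/2$, and that the best constant has order $\sqrt{2\alpha-1}$ as $\alpha\downarrow1/2$. Finally, for every $\alpha\in(0,2)$ the second eigenfunction can be symmetric.
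\end{abstract}

\maketitle

\section{Introduction and statement of results}

The aim of this paper is to find how small the spectral gap of a fractional Schr\"odinger operator on an interval can be when the potential is a symmetric single well. We obtain the exact answer for $\alpha\in[1,2)$ and for $\alpha\in(0,1/2]$, and the answer up to absolute constants in between.

We begin with the definitions. Let $\alpha\in(0,2)$ and $L=(-\Delta)^{\alpha/2}$. The corresponding symmetric stable process on $\R$ has L\'evy density
$$
\nu(x)=\cA|x|^{-1-\alpha},\qquad \cA=\pi^{-1}\Gamma(1+\alpha)\sin(\pi\alpha/2).
$$
A function $V:(a,b)\to\R$ is a \emph{symmetric single-well potential}, written $V\in\cW((a,b))$, if it is a nondecreasing function of $|x-(a+b)/2|$. No smoothness or integrability is assumed. Let $L+V$ be the operator associated with the form
$$
\cE_V(f)=\cE(f)+\int Vf^2,\qquad \cE(f)=\frac12\iint(f(x)-f(y))^2\nu(x-y)\,dx\,dy,
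$$
on functions vanishing outside $(a,b)$. It generates the Feynman--Kac semigroup of the process killed outside $(a,b)$, and it has eigenvalues $\lambda_1<\lambda_2\le\dots$. Let $\lambda_*$ be its lowest eigenvalue on antisymmetric functions, and $\lambda_\circ$ its second eigenvalue on symmetric functions. Thus $\lambda_2=\min(\lambda_*,\lambda_\circ)$.

We write $\Lambda_1,\Lambda_2$ for the values of $\lambda_1,\lambda_*$ when $(a,b)=(-1,1)$ and $V=0$. These are the first two eigenvalues in that case; see \cite{DKK} or Lemma \ref{lm:flat} below.

For the classical operator, $\alpha=2$, Ashbaugh and Benguria \cite{AB} proved that $\lambda_2-\lambda_1\ge3\pi^2/(b-a)^2$ on this class, with equality only for constant $V$. Lavine \cite{La} obtained the same bound for convex potentials, Horv\'ath \cite{Ho} for nonsymmetric wells centred at the midpoint, and Andrews and Clutterbuck \cite{ACl} for convex potentials on convex domains in all dimensions.

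The fractional problem was studied by Kaleta \cite{Ka}. For differentiable $V\in\cW((a,b))$ in the Kato class he proved
\begin{equation}\label{eq:kaleta}
\lambda_2-\lambda_1\ge\frac{\cA}{4}\,9^{-\frac{\alpha+1}{\alpha-1}}\,(b-a)^{-\alpha},\qquad \alpha\in(1,2),
\end{equation}
and $\lambda_*-\lambda_1\ge\cA(b-a)^{-\alpha}$ for all $\alpha\in(0,2)$. He also raised the hypothesis that $\lambda_2=\lambda_*$. To our knowledge, \eqref{eq:kaleta} has remained the best bound for this class. Convex potentials were studied numerically in \cite{BRSS}. Recently R.~Chen \cite{Ch} proved a uniform positive bound for them for every $\alpha\in(0,2)$, and left open whether constant potentials are optimal among convex ones when $\alpha\in(1,2)$.

Our main result is the following.

\begin{theorem}\label{th:main}
Let $\alpha\in[1,2)$ and $V\in\cW((a,b))$. Then
\begin{equation}\label{eq:main}
\lambda_2-\lambda_1\ge\frac{2^\alpha(\Lambda_2-\Lambda_1)}{(b-a)^\alpha}.
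\end{equation}
Equality holds for constant potentials. If $\alpha>1$, it holds for no other bounded potential.
\end{theorem}

For $\alpha=3/2$ the constant in \eqref{eq:kaleta} is about $1.3\cdot10^{-6}$, while that in \eqref{eq:main} exceeds $8$. For $\alpha=1$ the constant in \eqref{eq:main} is $3.19\ldots$. Theorem \ref{th:main} also answers Chen's question for symmetric convex potentials.

The inequality \eqref{eq:main} does not extend to all $\alpha$. Put
$$
\gap(\alpha)=\inf\{\lambda_2-\lambda_1:\ V\in\cW((-1,1))\}.
$$

\begin{theorem}\label{th:threshold}
If $0<\alpha\le1/2$, then $\gap(\alpha)=0$, even when only smooth bounded potentials are allowed. There are absolute constants $c,C>0$ such that
$$
c\sqrt{2\alpha-1}\le\gap(\alpha)\le C\sqrt{2\alpha-1},\qquad 1/2<\alpha\le1.
$$
\end{theorem}

In particular, \eqref{eq:main} is false for $\alpha\le1/2$ and for $\alpha$ slightly larger than $1/2$. We do not determine the exact value of $\gap(\alpha)$ on $(1/2,1)$, nor the point at which \eqref{eq:main} starts to hold.

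The gaps $\lambda_*-\lambda_1$ and $\lambda_\circ-\lambda_1$ have to be estimated separately, because the hypothesis $\lambda_2=\lambda_*$ fails.

\begin{proposition}\label{pr:even}
For every $\alpha\in(0,2)$ there is a smooth bounded $V\in\cW((-1,1))$ with $\lambda_\circ<\lambda_*$.
\end{proposition}

For $\alpha=1$, a bounded potential whose second eigenfunction changes sign at least twice was constructed earlier by Andrews and S.~Chen \cite{ACh}. Our two separate estimates are as follows.

\begin{theorem}\label{th:odd}
Let $V\in\cW((-1,1))$. For every $\alpha\in(0,2)$ we have $\lambda_*-\lambda_1\ge(1-2^{-\alpha})\Lambda_2$. For $\alpha\in[1,2)$ we have $\lambda_*-\lambda_1\ge\Lambda_2-\Lambda_1$. The latter inequality is strict if $\alpha>1$ and $V$ is bounded and not constant.
\end{theorem}

\begin{theorem}\label{th:crucial}
Let $\alpha\in(1/2,2)$ and let $V\in\cW((-1,1))$ be bounded. Let $F>0$ be the ratio at $0$ of the normalized eigenfunctions of $\lambda_\circ$ and $\lambda_1$, chosen as in Lemma \ref{lm:shape}. Then for $0\le\mu\le\Gamma(1+\alpha)$,
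\begin{equation}\label{eq:crucial}
(1+F^2)(\lambda_*-\lambda_1)\le\lambda_\circ-\lambda_1+C_\alpha\bigl((\lambda_\circ-\lambda_1-\mu)^2F^2+\mu^2\bigr),
\end{equation}
where $C_\alpha$ is the explicit constant \eqref{eq:Calpha}.
\end{theorem}

As in \cite{AB,La,Ho}, we use first-order perturbations of the potential. The classical argument is completed by the monotonicity of the ratio of the first two eigenfunctions, which is not available here. Instead we show that, for a nonconstant extremal potential, this ratio would have a local minimum below $1$. We exclude such a minimum by means of a conserved quantity. That quantity is a version, written without the harmonic extension, of the Hamiltonian of \cite{CS,FLS}. For the symmetric eigenfunction we rely on an oscillation theorem of Fall and Weth \cite{FW}.

Section 2 fixes notation and recalls known facts. Section 3 treats extremal potentials, and Section 4 the properties of eigenfunctions. Theorems \ref{th:odd} and \ref{th:crucial} are proved in Sections 5 and 6. Section 7 contains the proof of Theorem \ref{th:main} and of the lower bound in Theorem \ref{th:threshold}. The counterexamples are constructed in Section 8.

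\section{Preliminaries}

By scaling we work on $I=(-1,1)$. Functions on $I$ are extended by zero, and eigenfunctions are normalized in $L^2(I)$. We put $s=\alpha/2$, $d(x)=1-|x|$ and
$$
\gamma_*=\lambda_*-\lambda_1,\qquad\gamma_\circ=\lambda_\circ-\lambda_1,\qquad\gamma_0=\Lambda_2-\Lambda_1.
$$
The positive ground state is denoted by $u$.

Two reductions will be used. First, by monotone convergence of forms and compactness, the eigenvalues for $\min(V,n)$ converge to those for $V$ in each symmetry class. So \emph{all potentials below are bounded}. Second, for bounded $V$ the eigenvalues in each class are right-continuous in $\alpha$ at $\alpha=1$. This follows from the min--max principle, using smooth test functions in one direction and $|\xi|^\alpha\ge|\xi|-(\alpha-1)$ in the other. So the case $\alpha=1$ of Theorems \ref{th:main} and \ref{th:odd} follows from the case $\alpha>1$.

We use the following regularity results \cite[Proposition 1.1, Theorem 1.2 and Section 2]{RS1}. An eigenfunction $\varphi$ belongs to $C^s(\R)$, with a bound depending only on $\alpha$, $\|V\|_\infty$ and the eigenvalue. The quotient $\varphi/d^s$ extends continuously to $[-1,1]$. If $\alpha>1$, then $\varphi$ satisfies scale-invariant interior $C^{1,\eps}$ estimates; in particular $|\varphi'|\le Cd^{s-1}$.

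For $0<t<y$ we write
\begin{equation}\label{eq:series}
\nu^-(y,t)=\nu(y-t)-\nu(y+t)=y^{-1-\alpha}\sum_{n\text{ odd}}a_n(t/y)^n,\qquad a_n>0.
\end{equation}
For antisymmetric $f$,
\begin{equation}\label{eq:oddform}
\cE(f)=\int_0^\infty\!\!\int_0^\infty(f(x)-f(y))^2\bigl(\nu(x-y)-\nu(x+y)\bigr)dx\,dy+\frac{2\cA}{\alpha}\int_\R\frac{f(x)^2}{|x|^\alpha}\,dx.
\end{equation}

Let $G_\rho$ and $P_\rho$ be the Green and Poisson operators of $(-\rho,\rho)$. If $f\in H^s(\R)$ is bounded and $Lf=g$ is bounded in $(-\rho,\rho)$, then $f=G_\rho g+P_\rho f$ there. By \cite{BGR},
\begin{equation}\label{eq:kernels}
P_\rho(x,y)=\frac{\sin\pi s}{\pi}\Bigl(\frac{\rho^2-x^2}{y^2-\rho^2}\Bigr)^s\frac1{|x-y|},\qquad
G_\rho(0,x)=\frac{2^{1-\alpha}}{\Gamma(s)^2}\int_{|x|}^\rho(t^2-x^2)^{s-1}dt,
\end{equation}
and
\begin{equation}\label{eq:h}
h(x):=P_1\sgn(x)=\int_0^x(1-t^2)^{s-1}dt\Big/\int_0^1(1-t^2)^{s-1}dt.
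\end{equation}
By \cite{Ge}, the function $\chi(x)=(1-x^2)_+^s$ satisfies $L\chi=\Gamma(1+\alpha)$ in $I$. Testing the free ground state against $\chi$ gives $\Lambda_1\ge\Gamma(1+\alpha)$.

Put $K_\alpha=\|G_1(0,\cdot)\|_{L^2(I)}$. By \eqref{eq:kernels}, $G_1(0,x)$ is a constant multiple of $|x|^{\alpha-1}\int_1^{1/|x|}(t^2-1)^{s-1}dt$. Hence, with absolute comparison constants,
\begin{equation}\label{eq:K}
K_\alpha=\infty\quad(\alpha\le1/2),\qquad K_\alpha\asymp(2\alpha-1)^{-1/2}\quad(1/2<\alpha\le1).
\end{equation}

By Jensen's inequality and the variational principle, $k_j=\Lambda_j^{1/\alpha}$ is nondecreasing in $\alpha\in(0,2]$; compare \cite{CSo}. For $\alpha=1$, rigorous bounds in \cite{KKMS} give $\Lambda_1=1.1577\ldots$ and $\Lambda_2=2.7547\ldots$. Therefore $\Lambda_2\le\pi^\alpha$ for all $\alpha$, and
\begin{equation}\label{eq:num}
k_1\ge1.157,\qquad k_2\ge2.754\qquad(\alpha\ge1).
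\end{equation}

\begin{lemma}\label{lm:touch}
Let $z\in H^s(\R)$ be bounded and continuous. Suppose that near $p$ we have $z\ge z(p)=0$ and $Lz=g$, where $g$ is bounded and is continuous at $p$. Then $\int z(y)\nu(y-p)\,dy\le-g(p)$.
\end{lemma}

\begin{proof}
We may take $p=0$. Divide the identity $0=G_\rho g(0)+P_\rho z(0)$ by $G_\rho1(0)=\rho^\alpha/\Gamma(1+\alpha)$ and let $\rho\to0$. Since $P_\rho(0,y)/G_\rho1(0)\to\nu(y)$, the claim follows from Fatou's lemma near $0$ and dominated convergence elsewhere.
\end{proof}

\section{Extremal potentials}

Up to an additive constant and a null set, every bounded $V\in\cW(I)$ has the form $V(x)=\sigma((0,|x|])$ for a finite measure $\sigma$ on $(0,1)$. Let $\cW_M$ be the set of such potentials with total mass $|\sigma|\le M$. Supports of measures are taken in $(0,1)$.

\begin{lemma}\label{lm:extremal}
Let $\lambda$ stand for either $\lambda_*$ or $\lambda_\circ$. Then $\lambda-\lambda_1$ attains its minimum on $\cW_M$. For a minimizer, let $\varphi$ be any eigenfunction of $\lambda$ in the corresponding symmetry class, and put
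$$
Q(t)=\int_t^1(\varphi^2-u^2)=\int_0^t(u^2-\varphi^2).
$$
Then at every point of $\supp\sigma$ we have $Q=\min_{[0,1]}Q\le0$ and $\varphi^2=u^2$.
\end{lemma}

\begin{proof}
Existence follows from Helly's theorem, since eigenvalues are continuous under bounded a.e.\ convergence of potentials.

Let $\sigma\ne0$ and $t\in(0,1)$. Replace $\sigma$ by $(1-\eps)\sigma+\eps|\sigma|\delta_t$, which changes $V$ to $V+\eps W$, say. The simple eigenvalue $\lambda_1$ changes by $\eps\int Wu^2+O(\eps^2)$. The eigenvalue $\lambda$ changes by at most $\eps\int W\varphi^2+O(\eps^2)$, as we see by testing with $\varphi$ for $\lambda_*$ and with the span of $u,\varphi$ for $\lambda_\circ$. Minimality gives
$$
0\le\int_IW(\varphi^2-u^2)=2|\sigma|Q(t)-2\int Q\,d\sigma.
$$
As $t$ is arbitrary, $Q$ equals its minimum on $\supp\sigma$, and so $Q'=0$ there. Finally, $Q(0)=0$.
\end{proof}

\section{Properties of eigenfunctions}

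Let $f^\#$ denote the symmetric decreasing rearrangement of $|f|$. Recall that $\cE(f^\#)\le\cE(f)$ in every dimension \cite{AL}, and that $\int V(f^\#)^2\le\int Vf^2$ when $V$ is radially nondecreasing.

\begin{lemma}\label{lm:rearr}
Let $\alpha\in(0,2)$.
\begin{itemize}
\item[(a)] The function $u$ is symmetric, and nonincreasing on $(0,1)$.
\item[(b)] There is an antisymmetric eigenfunction $w$ of $\lambda_*$ such that $w(x)/x$ is positive and nonincreasing on $(0,1)$.
\item[(c)] If $f\in H^s(\R)$ is antisymmetric, then $\cE(f^\#)\le2^{-\alpha}\cE(f)$.
\item[(d)] We have $\gamma_*\ge(1-2^{-\alpha})\Lambda_2$ and $\Lambda_1\le2^{-\alpha}\Lambda_2$.
\end{itemize}
\end{lemma}

\begin{proof}
The ground state is unique, so it equals its rearrangement. This proves (a), which is also in \cite{Ka}. The Fourier transform shows that $f(|x|)\mapsto xf(|x|)$ identifies radial functions on $\R^3$ with antisymmetric functions on $\R$, and multiplies the form and the squared norm by the same constant (compare \cite{DKK}). Thus $w(x)/x$ is the ground state in the unit ball of $\R^3$, and (b) follows like (a).

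In (c), the positive and negative parts of $f$ are mirror images of each other. Hence $f^\#(x)=(f_+)^\#(x/2)$, and
$$
\cE(f)\ge2\cE(f_+)\ge2\cE((f_+)^\#)=2^\alpha\cE(f^\#).
$$
Finally, $\lambda_1\le\cE_V(w^\#)\le\lambda_*-(1-2^{-\alpha})\cE(w)$ and $\cE(w)\ge\Lambda_2$. This gives the first part of (d), and the second is the case $V=0$.
\end{proof}

The factorization in the next proof is taken from Kwa\'snicki \cite{Kw}.

\begin{lemma}\label{lm:cos}
Let $\alpha\in(1,2)$ and $0<r<1$. Suppose that $V\ge0$ and $V=0$ on $(-r,r)$. Then $\omega=r\lambda_1^{1/\alpha}$ satisfies $0<\omega<k_1\le\pi/2$, and
$$
\frac1r\int_0^ru\ge u(r)\frac{\tan\omega}{\omega}.
$$
\end{lemma}

\begin{proof}
The bounds on $\omega$ follow from $0<\lambda_1<r^{-\alpha}\Lambda_1$. The distribution $g=(\lambda_1-L)u$ on $\R$ equals $Vu$ in $I$ and $\nu*u$ outside $[-1,1]$. The bound $u\le Cd^s$ excludes a singular part at $\pm1$. So $g$ is a nonnegative integrable function that vanishes on $(-r,r)$.

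Let $k=\lambda_1^{1/\alpha}$ and $\Psi(\tau)=(\tau-k^2)/(\tau^s-k^\alpha)$. Since
$$
\frac1{\Psi(\tau)}=\frac{\sin\pi s}{\pi}\int_0^\infty\frac{t^s\,dt}{(t+\tau)(t+k^2)}
$$
is a Stieltjes function, $\Psi$ is a complete Bernstein function \cite[Chapter 7]{SSV}. Hence $-\Psi(-\Delta)$ generates a killed subordinate Brownian motion. In particular, $\Psi(-\Delta)\phi\le0$ outside the support of any test function $\phi\ge0$.

On the Fourier side we see that $u''+k^2u=\Psi(-\Delta)g$. Thus $u''+k^2u\le0$ on $(-r,r)$. Since $u'(0)=0$, it follows that $u'\cos kx+ku\sin kx\le0$ on $(0,r)$, so $u(x)/\cos kx$ is nonincreasing there. Integrating $u(x)\ge u(r)\cos kx/\cos\omega$ completes the proof.
\end{proof}

Next we introduce the conserved quantity. Its boundary value is the boundary term in the Pohozaev identity of \cite{RS2}.

\begin{lemma}\label{lm:energy}
Let $\alpha\in(1,2)$ and $V\in\cW_M$. For a symmetric or antisymmetric eigenfunction $\varphi$ with eigenvalue $\lambda$, put
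$$
E_\varphi(t)=(\lambda-V(t))\varphi(t)^2+\Pi(t),\qquad
\Pi(t)=\frac{2\cA}{\alpha}\int_t^1\!\!\int_{-1}^t\frac{\varphi'(x)\varphi'(y)}{(y-x)^\alpha}\,dx\,dy.
$$
Then, with a constant $c_\alpha>0$ depending only on $\alpha$,
$$
dE_\varphi=-\varphi^2\,d\sigma\ \text{ on }(0,1),\qquad\int_0^1E_\varphi=\frac\alpha2\,\cE(\varphi),\qquad E_\varphi(1-)=c_\alpha\lim_{x\uparrow1}\frac{\varphi(x)^2}{d(x)^\alpha}.
$$
\end{lemma}

\begin{proof}
All integrals converge absolutely because $|\varphi'|\le Cd^{s-1}$, and $\Pi$ is continuous and symmetric on $I$. For $\eta\in C_c^\infty(I)$,
$$
\int\eta'\Pi=\frac{2\cA}{\alpha}\iint_{x<y}\varphi'(x)\varphi'(y)\frac{\eta(y)-\eta(x)}{(y-x)^\alpha}\,dx\,dy=2\int\eta\,\varphi'L\varphi.
$$
For smooth $\varphi$, the second equality follows by symmetrization from
$$
L\varphi(x)=\frac\cA\alpha\,\mathrm{p.v.}\!\int\varphi'(y)\frac{\sgn(x-y)}{|x-y|^{\alpha}}\,dy.
$$
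It extends to our $\varphi$ by mollification. Thus $\Pi'=-2(\lambda-V)\varphi\varphi'$, which proves the first assertion.

The Fourier transform of $\frac{\cA}{\alpha(\alpha-1)}|x|^{1-\alpha}$ is $|\xi|^{\alpha-2}$. Therefore
$$
\int_I\Pi=\frac\cA\alpha\iint\varphi'(x)\varphi'(y)|x-y|^{1-\alpha}dx\,dy=(\alpha-1)\cE(\varphi).
$$
Since $\int(\lambda-V)\varphi^2=\cE(\varphi)$, the second assertion follows.

Let $\beta=\lim_{x\uparrow1}\varphi/d^s$. As $\eps\to0$, the functions $\eps^{-s}\varphi(1-\eps x)$ converge to $\beta x^s$ in $C^1_{\rm loc}((0,\infty))$. Their derivatives are bounded by $Cx^{s-1}$ on $(0,1/\eps)$. The part $x<0$ of the integral defining $\Pi(1-\eps)$ is $O(\eps^s)$. By dominated convergence,
$$
\Pi(1-\eps)\to\frac{2\cA s^2\beta^2}{\alpha}\int_0^1\!\!\int_1^\infty\frac{(xy)^{s-1}}{(x-y)^\alpha}\,dx\,dy.\qedhere
$$
\end{proof}

We turn to the second symmetric eigenfunction. The one-dimensional case of \cite[Theorem 1.1]{FW} gives the following. If $V\in\cW(I)$ is bounded and locally H\"older continuous, then $\lambda_\circ$ has a symmetric eigenfunction that is positive and decreasing on an interval $[0,x_0)$ and negative on $(x_0,1)$.

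\begin{lemma}\label{lm:shape}
Let $\alpha\in(0,2)$. There are a symmetric eigenfunction $v$ of $\lambda_\circ$, a point $x_0\in(0,1)$ and a number $F>0$ such that
$$
v\ge0\text{ on }[0,x_0],\qquad v\le0\text{ on }[x_0,1],\qquad v\le Fu,\qquad v(0)=Fu(0).
$$
\end{lemma}

\begin{proof}
First let $V$ be smooth, and take $v$ and $x_0$ from the theorem just quoted. The ratio $v/u$ attains its maximum $F$ at some $x_1\in[0,x_0)$. Suppose that $x_1>0$. The function $z=Fu-v\ge0$ vanishes at $\pm x_1$ and satisfies $Lz=(\lambda_1-V)z-\gamma_\circ v$ in $I$. By Lemma \ref{lm:touch}, $\nu*z(x_1)\le\gamma_\circ v(x_1)$.

Write $z=z_1+z_2$, where $z_1$ is the restriction of $z$ to $(-x_1,x_1)$. Both parts lie in $H^s$, since $z\in C^s$ vanishes at $\pm x_1$. On $(-x_1,x_1)$ the function $\nu*z_2$ is symmetric and convex. Hence $\nu*z_2\le\gamma_\circ v(x_1)\le\gamma_\circ v$ there, and
$$
\cE_V(z_1)-\lambda_1\|z_1\|_2^2=\int z_1(\nu*z_2-\gamma_\circ v)\le0.
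$$
So $z_1$ is a multiple of $u$. It vanishes near $\pm1$, hence $z_1=0$. In either case the maximum $F$ is attained at $0$.

For general $V$, choose uniformly bounded smooth $V_n\in\cW(I)$ converging to $V$ a.e. By the uniform $C^s$ bound, the eigenfunctions converge uniformly along a subsequence, and the asserted inequalities pass to the limit. The limit $v$ is orthogonal to $u$ and so changes sign. This gives $F>0$ and $0<x_0<1$.
\end{proof}

The next proof uses a difference quotient of $v$ as an antisymmetric test function. Derivatives of radial solutions are used in a similar way in \cite{FFTW}.

\begin{lemma}\label{lm:flat}
If $V$ is constant on $(-r,r)$ for some $r\in(x_0,1]$, then $\lambda_*<\lambda_\circ$.
\end{lemma}

\begin{proof}
Let $q=\lambda_\circ-V$. Choose $0<t<(r-x_0)/2$ so small that $v>0$ on $[-t,t]$, and put $D(x)=v(x-t)-v(x+t)$. This function is antisymmetric. It takes positive values on $(0,\infty)$, because $\int_0^\infty D=\int_{-t}^tv>0$. It is negative at $x_2+t$, where $x_2$ is the largest minimum point of $v$. It is nonpositive for $x\ge1-t$.

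For $0<x<1-t$,
$$
LD(x)=q(x+t)D(x)+\bigl(q(x-t)-q(x+t)\bigr)v(x-t).
$$
The last term vanishes if $x+t<r$. Otherwise $x-t>x_0$, and the term is nonpositive. Hence $LD\le qD$ at the points $x>0$ where $D(x)>0$. Let $\zeta$ be the antisymmetric function equal to $D_+$ on $(0,\infty)$. By \eqref{eq:oddform}, $\cE(\zeta)<\cE(D,\zeta)\le\int q\zeta^2$, and so $\lambda_*<\lambda_\circ$.
\end{proof}

\section{The optimal lower bound for $\lambda_*-\lambda_1$}

\begin{proof}[Proof of Theorem \ref{th:odd}]
The first bound is Lemma \ref{lm:rearr}(d). Let $\alpha\in(1,2)$, and suppose that $\gamma_*\le\gamma_0$ for some nonconstant potential in $\cW_M$. Then $\gamma_*$ has a nonconstant minimizer $V\in\cW_M$, and its gap $\gamma=\gamma_*$ satisfies $\gamma\le\gamma_0$. We derive a contradiction.

Apply Lemma \ref{lm:extremal} with $\varphi=w$. Since $w(0)=0<u(0)$, the number $r=\min\supp\sigma$ exists in $(0,1)$. We have $V=0$ on $(-r,r)$, and
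\begin{equation}\label{eq:contact}
w(r)=u(r),\qquad Q(r)\le0,\qquad Q(t)\ge Q(r)\quad(0\le t\le1).
\end{equation}

\smallskip\noindent\emph{Step 1: $r>1/2$.}
For $t>r$, \eqref{eq:contact} gives $\int_r^tw^2\le\int_r^tu^2\le(t-r)u(r)^2$. Hence $\int_r^tw\le(t-r)u(r)$. For $0<x<r$, the kernel $P_r(x,y)-P_r(x,-y)$ is positive and decreasing in $y>r$, by \eqref{eq:kernels}. It follows that $0\le P_rw(x)\le u(r)h(x/r)$.

By \eqref{eq:h}, $h$ is convex on $(0,1)$, so $h(x)\le x$ and
$$
\int_0^1h^2\le\int_0^1xh(x)\,dx=\frac{\alpha}{2(1+\alpha)}=:\eta^2.
$$
We have $1/2\le\eta\le1-2^{-\alpha}$. Indeed, the three quantities agree at $\alpha=1$, and $0<\eta'\le1/8<2^{-\alpha}\log2$.

On antisymmetric functions $G_r$ has norm $r^\alpha/\Lambda_2$. So $w=\lambda_*G_rw+P_rw$ yields
$$
\|w\|_{L^2(0,r)}\le\frac{r^\alpha\lambda_*}{\Lambda_2}\|w\|_{L^2(0,r)}+\eta\sqrt r\,u(r).
$$
By $Q(r)\le0$ and Lemma \ref{lm:cos}, $\|w\|_{L^2(0,r)}\ge\|u\|_{L^2(0,r)}\ge\sqrt r\,u(r)\tan\omega/\omega$. Since $\omega\cot\omega\le1-\omega^2/3$, we obtain
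$$
\frac{r^\alpha\lambda_*}{\Lambda_2}\ge1-\eta\,\omega\cot\omega\ge2^{-\alpha}+\frac{\omega^2}6.
$$

Put $A=\omega/k_2$ and $B=k_1/(2k_2)$. Then $r^\alpha\lambda_1/\Lambda_2=A^\alpha$, and $A\le2B\le1/2$ by Lemmas \ref{lm:cos} and \ref{lm:rearr}(d). Suppose that $r\le1/2$. Then $r^\alpha\gamma/\Lambda_2\le2^{-\alpha}\gamma_0/\Lambda_2=2^{-\alpha}-B^\alpha$, and hence
$$
\omega^2/6\le A^\alpha-B^\alpha.
$$
In particular $B<A\le2B$. The function $t-t^\alpha$ is concave. Its value at $2B$ is at least its value at $B$, because $B^{\alpha-1}(2^\alpha-1)\le4\cdot2^{-\alpha}(1-2^{-\alpha})\le1$. Thus $A^\alpha-B^\alpha\le A-B$, and
$$
\frac{\omega^2}6-\frac{\omega}{k_2}+\frac{k_1}{2k_2}\le0.
$$
The discriminant must be nonnegative, which means $k_1k_2\le3$. But $k_1k_2>3.18$ by \eqref{eq:num}. Therefore $r>1/2$.

\smallskip\noindent\emph{Step 2: a minimum of $w/u$.}
Since $w=u$ on $\supp\sigma$, Lemma \ref{lm:energy} shows that $E_w-E_u$ is constant on $(0,1)$. Its value is
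\begin{equation}\label{eq:const}
E_w-E_u=\frac\alpha2\bigl(\cE(w)-\cE(u)\bigr)=\frac\alpha2\Bigl(\gamma-2\int Q\,d\sigma\Bigr)\ge\frac{\alpha\gamma}2.
\end{equation}
The boundary formula in Lemma \ref{lm:energy} now gives $w>u$ near $1$. As $Q(r)\le0$, we have $w<u$ somewhere in $(r,1)$. So $w/u$ attains its minimum $c$ over $[r,1)$ at a point $p\in(r,1)$, and $0<c<1$. Put $z=w-cu$. Then
$$
z\ge0\text{ on }[r,1],\qquad z(p)=0,\qquad Lz=(\lambda_*-V)z+c\gamma u\text{ in }I.
$$

We claim that
\begin{equation}\label{eq:moment}
\int_0^pz(t)\rho(t)\,dt\ge0\quad\text{whenever $\rho(t)/t$ is nonnegative and nondecreasing on $(0,p)$.}
\end{equation}
The integrand is nonnegative on $(r,p)$. On $(0,r)$ it is at least $(w^2-u^2)\rho/(w+u)$. The factor $\rho/(w+u)$ is nonnegative and nondecreasing, by Lemma \ref{lm:rearr}(a),(b). Moreover, $\int_t^r(w^2-u^2)=Q(t)-Q(r)\ge0$ for all $t<r$. This proves \eqref{eq:moment}.

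Since $u$ is nonincreasing, $\int_0^1u^2=1/2$ and $r>1/2$, we have $\int_r^1u^2\le1/4$. Consequently
\begin{equation}\label{eq:znorm}
\int_p^1z^2\le\int_r^1(w^2-c^2u^2)=Q(r)+(1-c^2)\int_r^1u^2\le\frac{1-c^2}4.
\end{equation}

\smallskip\noindent\emph{Step 3: the equation at $p$.}
For $y\ge p$ let $m(y)=-\int_{-1}^pz(x)\nu(y-x)\,dx$. As $z(-t)=-z(t)-2cu(t)$,
\begin{equation}\label{eq:m}
m(y)=2c\int_0^1u(t)\nu(y+t)\,dt+\int_p^1z(t)\nu(y+t)\,dt-\int_0^pz(t)\nu^-(y,t)\,dt.
\end{equation}
Lemma \ref{lm:touch} gives $m(p)\ge\gamma w(p)+\int_p^1z(t)\nu(t-p)\,dt$. In particular $m(p)>0$. Compare this inequality with \eqref{eq:m} at $y=p$. The last integral in \eqref{eq:m} is nonnegative by \eqref{eq:series} and \eqref{eq:moment}, and $\nu(t-p)\ge\nu(t+p)$. Therefore
\begin{equation}\label{eq:wp}
\gamma w(p)\le2c\int_0^1u(t)\nu(p+t)\,dt\le\sqrt2\,cN,\qquad N^2:=\int_{1/2}^\infty\nu^2=\frac{2\cdot4^\alpha\cA^2}{1+2\alpha}.
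\end{equation}

Next, $y^{1+\alpha}\nu(y+t)$ increases with $y$. By \eqref{eq:series}, the function $\rho(t)=p^{1+\alpha}\nu^-(p,t)-y^{1+\alpha}\nu^-(y,t)$ is admissible in \eqref{eq:moment} when $y>p$. So \eqref{eq:m} gives $y^{1+\alpha}m(y)\ge p^{1+\alpha}m(p)$. Thus $m>0$ on $[p,1]$.

\smallskip\noindent\emph{Step 4: the conserved quantity at $p$.}
By Lemma \ref{lm:energy}, $E_u$ is nonincreasing and $E_u(1-)\ge0$. Hence $E_u\ge0$, and \eqref{eq:const} gives $E_w(p)-c^2E_u(p)\ge\alpha\gamma/2$. Insert the identity
$$
w'(x)w'(y)-c^2u'(x)u'(y)=w'(x)z'(y)+cz'(x)u'(y)
$$
and integrate the factors $z'$ by parts, using $z(p)=z(\pm1)=0$. We get
\begin{equation}\label{eq:identity}
\frac{\alpha\gamma}2\le\gamma w(p)^2+2\int_p^1zR+2c\int_p^1u'm,\qquad R(y)=\int_{-1}^pw'(x)\nu(y-x)\,dx.
\end{equation}
The last integral is nonpositive by Step 3.

To estimate $R$, write $\nu_1=-\nu'$, which is positive on $(0,\infty)$. Integration by parts and antisymmetry give
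$$
R(y)=w(p)\nu(y-p)-\int_0^pw(t)\bigl(\nu_1(y-t)-\nu_1(y+t)\bigr)dt+\int_p^1w(t)\nu_1(y+t)\,dt.
$$
The kernel in the first integral is $-\partial_y\nu^-(y,t)$, which is admissible in \eqref{eq:moment}. Also $cu\ge w(p)$ on $(0,p)$. So the first integral is at least
$$
w(p)\bigl(\nu(y-p)+\nu(y+p)-2\nu(y)\bigr).
$$
On $(p,1)$ we have $w\le w(p)+z$. Altogether,
$$
R(y)\le2w(p)\nu(y)+\int_p^1z(t)\nu_1(y+t)\,dt.
$$
Since $\nu_1(y+t)\le\sqrt{\nu_1(2y)\nu_1(2t)}$ and $2\int_{1/2}^\infty\nu_1(2y)\,dy=\cA$, the Schwarz inequality yields
$$
2\int_p^1zR\le4w(p)N\|z\|_{L^2(p,1)}+\cA\|z\|_{L^2(p,1)}^2.
$$
Combine this with \eqref{eq:znorm}, \eqref{eq:wp} and \eqref{eq:identity}, and use $2\sqrt2\,c\sqrt{1-c^2}\le c^2+2(1-c^2)$. The result is
\begin{equation}\label{eq:last}
\frac{\alpha\gamma}2\le\frac{3N^2}\gamma\,c^2+\Bigl(\frac{2N^2}\gamma+\frac\cA4\Bigr)(1-c^2).
\end{equation}

\smallskip\noindent\emph{Step 5: the contradiction.}
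By Lemma \ref{lm:rearr}(d) and \eqref{eq:num},
$$
\gamma\ge(1-2^{-\alpha})\,2.754^\alpha>4^\alpha/\pi\ge2^{1+\alpha}\cA.
$$
The middle inequality holds at $\alpha=1$ and $\alpha=2$, and it extends to $(1,2)$ because its left side is log-concave. The last one follows from $\Gamma(1+\alpha)\le2^{\alpha-1}$. Hence $N^2<\gamma^2/6$ and $\cA<\gamma/4$. The right side of \eqref{eq:last} is then less than $\gamma/2$, which is impossible.
\end{proof}

\section{An inequality for the second symmetric eigenvalue}

For $\alpha\in(1/2,2)$ put
\begin{equation}\label{eq:Calpha}
C_\alpha=\frac{2^{3-\alpha}\cA\,\beta_\alpha^2K_\alpha^2}{\alpha^2},\qquad\beta_\alpha=\frac{\Gamma(s)\Gamma(\frac{5-\alpha}4)}{\Gamma(\frac{1+\alpha}4)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:crucial}]
Let $v,F$ be as in Lemma \ref{lm:shape}, and put $z=Fu-v$ and $q=\lambda_\circ-V$. Then $z\ge0$, $z(0)=0$, and $Lz=qz-\gamma_\circ Fu$ in $I$. By orthogonality,
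$$
\|z\|_2^2=1+F^2,\qquad\cE_V(z)-\lambda_1\|z\|_2^2=\gamma_\circ.
$$
The antisymmetric function $\sgn(x)z(x)$ has form $\cE_V(z)+4J$, where
$$
J=\int_0^1\!\!\int_0^1z(x)z(y)\nu(x+y)\,dx\,dy.
$$
This is finite because $z\in C^s$ and $z(0)=0$. Therefore
\begin{equation}\label{eq:oddtest}
(1+F^2)\gamma_*\le\gamma_\circ+4J.
\end{equation}
We estimate $J$ by showing that $z$ cannot grow quickly away from its zero at the origin.

Testing the equation for $z$ against $\chi=(1-x^2)_+^s\le1$ gives
$$
\int(q-\mu)z\chi=\Gamma(1+\alpha)\int z-\mu\int z\chi+\gamma_\circ F\int u\chi>0.
$$
As $q$ is nonincreasing in $|x|$, the function $(q-\mu)z$ is nonnegative on a centred interval and nonpositive outside it. It follows that $\int(q-\mu)z\chi\phi\ge0$ for every $\phi\ge0$ that is nonincreasing in $|x|$. For $0<\rho\le1$ we may take $\phi=G_\rho(0,\cdot)/\chi$. Indeed, by \eqref{eq:kernels}, on $(-\rho,\rho)$ this is a constant multiple of
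$$
\Bigl(\frac{\rho^2-x^2}{1-x^2}\Bigr)^s\int_0^1\tau^{s-1}\bigl((1-\tau)x^2+\tau\rho^2\bigr)^{-1/2}d\tau.
$$
Thus $G_\rho(qz)(0)\ge\mu G_\rho z(0)$. From $0=z(0)=P_\rho z(0)+G_\rho(qz-\gamma_\circ Fu)(0)$ we obtain
$$
P_\rho z(0)\le G_\rho(\gamma_\circ Fu-\mu z)(0)\le K_\alpha\rho^{\alpha-1/2}S,
$$
where
$$
S^2=\|\gamma_\circ Fu-\mu z\|_2^2=(\gamma_\circ-\mu)^2F^2+\mu^2.
$$
Multiply by $\rho^{-(1+\alpha)/2}$ and integrate over $0<\rho<1$. By \eqref{eq:kernels} and Fubini's theorem,
$$
\frac{\sin\pi s}{\pi}\,B\Bigl(\frac{1+\alpha}4,1-s\Bigr)\int_0^1z(y)y^{-(1+\alpha)/2}dy\le\frac{2K_\alpha S}\alpha.
$$
The coefficient on the left equals $1/\beta_\alpha$. Since $\nu(x+y)\le2^{-1-\alpha}\cA(xy)^{-(1+\alpha)/2}$, we conclude that $4J\le C_\alpha S^2$. Together with \eqref{eq:oddtest}, this proves \eqref{eq:crucial}.
\end{proof}

\begin{lemma}\label{lm:constant}
For $\alpha\in[1,2)$ we have $C_\alpha<1$ and $C_\alpha(\gamma_0-1)<1$.
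\end{lemma}

\begin{proof}
Let $\mathbf G=0.91596\ldots$ be Catalan's constant, so that $\int_I\arcosh^2(1/|x|)\,dx=8\mathbf G$. By H\"older's inequality,
$$
\int_{|x|}^1(t^2-x^2)^{s-1}dt\le\bigl(\arcosh(1/|x|)\bigr)^{2-\alpha}(1-|x|)^{\alpha-1}.
$$
A second application gives $K_\alpha^2\le4^{1-\alpha}\Gamma(s)^{-4}(8\mathbf G)^{2-\alpha}(2/3)^{\alpha-1}$. Hence $C_\alpha\le e^{\Phi(\alpha)}$, where
$$
e^{\Phi(\alpha)}=\frac{32\mathbf G}\pi\,(96\mathbf G)^{1-\alpha}\,\frac{\Gamma(1+\alpha)\sin\pi s}{\alpha^2}\,\frac{\Gamma(\frac{5-\alpha}4)^2}{\Gamma(s)^2\,\Gamma(\frac{1+\alpha}4)^2}.
$$
Let $\psi=\Gamma'/\Gamma$. Since $\psi'$ is decreasing and $\frac{5-\alpha}4\ge\frac{1+\alpha}4$,
$$
\Phi''\le\psi'(2)-\pi^2/4+2-\tfrac12\psi'(1)<0\quad\text{on }[1,2).
$$
Moreover, $e^{\Phi(1)}=32\mathbf G/\pi^3<0.946$, and
$$
\Phi'(1)=-\log(96\mathbf G)+\psi(2)-2-\tfrac12\psi(1)-\tfrac32\psi(\tfrac12)=-2.81\ldots<-\log16.
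$$
Thus $C_\alpha\le0.946\cdot16^{1-\alpha}<1$.

By \eqref{eq:num} and $\Lambda_2\le\pi^\alpha$, we have $\gamma_0-1\le\pi^\alpha-2.157$. The function $16^{1-\alpha}(\pi^\alpha-2.157)$ is largest when $\pi^\alpha=2.157\log16/\log(16/\pi)$, that is, at $\alpha=1.136\ldots$. Its value there is less than $1.04$, and $0.946\cdot1.04<1$.
\end{proof}

\section{Spectral gap estimates}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Section 2 and Theorem \ref{th:odd}, it suffices to show that $\gamma_\circ>\gamma_0$ for $\alpha\in(1,2)$ and bounded $V$. We may assume that $V$ minimizes $\gamma_\circ$ over $\cW_M$. Suppose that $\gamma=\gamma_\circ\le\gamma_0$. Then $\gamma\le\gamma_*$ by Theorem \ref{th:odd}. Take $v,x_0,F$ from Lemma \ref{lm:shape}.

We first show that $F\ge1$. Otherwise $v<u$ in $I$, and Lemma \ref{lm:extremal} forces $v=-u<0$ on $\supp\sigma$. Then $V$ is constant on a neighbourhood of $[-x_0,x_0]$, and Lemma \ref{lm:flat} gives $\gamma>\gamma_*$. This is a contradiction.

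Now apply Theorem \ref{th:crucial} with $\mu=\min(\gamma/2,1)$, which is allowed because $\Gamma(1+\alpha)\ge1$. Using $\gamma\le\gamma_*$ and $F\ge1$, we get
$$
\gamma\le C_\alpha\bigl((\gamma-\mu)^2+\mu^2\bigr).
$$
If $\gamma\le2$, this says $1\le C_\alpha\gamma/2\le C_\alpha$. If $\gamma>2$, then $(\gamma-1)^2+1\le\gamma(\gamma-1)$, and so $1\le C_\alpha(\gamma_0-1)$. Both alternatives contradict Lemma \ref{lm:constant}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:threshold}]
If $\gamma_\circ<\gamma_*$, then \eqref{eq:crucial} with $\mu=0$ gives $\gamma_*<C_\alpha\gamma_\circ^2$. Hence, for every $\alpha\in(1/2,2)$,
$$
\lambda_2-\lambda_1\ge\min\Bigl(\gamma_*,\sqrt{\gamma_*/C_\alpha}\Bigr).
$$
By Lemma \ref{lm:rearr}(d), $\gamma_*\ge(2^\alpha-1)\Gamma(1+\alpha)$. By \eqref{eq:K} and \eqref{eq:Calpha}, $C_\alpha\le C/(2\alpha-1)$ on $(1/2,1]$.
\end{proof}

\section{Narrow wells}

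Fix a nonzero $W\in C_c^\infty(I)$ that is nonnegative, symmetric and nonincreasing in $|x|$. Let $\psi_1,\psi_2$ be the eigenfunctions of $\Lambda_1,\Lambda_2$, taken positive on $(0,1)$.

\begin{proof}[Proof of the upper bounds in Theorem \ref{th:threshold}]
Let $0<\theta\le\Lambda_1$. For $0<\eps<1$, take $V(x)=-\kappa W(x/\eps)$, where $\kappa=\kappa(\eps)>0$ is chosen so that $\lambda_1=\Lambda_1-\theta$. Put $f=-Vu\ge0$. Since $Lu=\lambda_1u+f$ and $\lambda_1\ge0$, we have $u\ge G_1f$, so $\|G_1f\|_2\le1$.

As $\eps\to0$, the functions $G_1f/\|f\|_1$ converge to $G_1(0,\cdot)$ away from $0$. Fatou's lemma gives $\limsup\|f\|_1\le1/K_\alpha$. Also $\theta\int u\psi_1=\int f\psi_1$. Hence
$$
\limsup_{\eps\to0}\int u\psi_1\le\frac{\|\psi_1\|_\infty}{\theta K_\alpha}.
$$
Use the component of $\psi_1$ orthogonal to $u$ as a test function for $\lambda_2$. Since $V\le0$,
$$
\lambda_2-\lambda_1\le\frac{\cE_V(\psi_1)-\lambda_1}{1-(\int u\psi_1)^2}\le\frac{\theta}{1-(\int u\psi_1)^2}.
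$$

If $\alpha\le1/2$, then $K_\alpha=\infty$. So $\gap(\alpha)\le\theta$ for every small $\theta$, and $\gap(\alpha)=0$.

Let $1/2<\alpha\le1$, and let $p_1$ be the stable density at time $1$. Then $\|\psi_1\|_\infty\le e^{\Lambda_1}\|p_1\|_2$ is bounded uniformly in $\alpha$. For $\alpha$ close to $1/2$ we may therefore take $\theta=2\|\psi_1\|_\infty/K_\alpha$. By \eqref{eq:K}, this gives $\gap(\alpha)\le4\theta/3\le C\sqrt{2\alpha-1}$. For the remaining $\alpha$ the bound $\gap(\alpha)\le\Lambda_2\le\pi$ suffices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:even}]
Let $\kappa_0$ be the infimum of $\cE(f)/\int Wf^2$ over antisymmetric $f\in H^s(\R)$. It is positive by \eqref{eq:oddform}. Fix $\kappa\in(2^{-\alpha}\kappa_0,\kappa_0)$. By Lemma \ref{lm:rearr}(c) and density, there is a symmetric $g\in C_c^\infty(\R)$ with $\|g\|_2=1$ and $\cE(g)<\kappa\int Wg^2$.

Put $V=V_\eps=-\kappa\eps^{-\alpha}W(\cdot/\eps)$. Let $\mathcal D$ be the set of antisymmetric functions in $C_c^\infty(I\setminus\{0\})$. It is dense in the antisymmetric part of the form domain.

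On antisymmetric functions, $\cE_V\ge(1-\kappa/\kappa_0)\cE$. Since $\lambda_*\le\Lambda_2$, the eigenfunctions $w_\eps$ are bounded in $H^s$. Along a sequence $\eps\to0$ they converge, weakly in $H^s$ and strongly in $L^2$, to a normalized antisymmetric function $w_0$. For $f\in\mathcal D$ and small $\eps$ we have $Vf=0$, so
$$
0\le\cE_V(w_\eps-f)=\lambda_*-2\cE(w_\eps,f)+\cE(f).
$$
Letting $\eps\to0$ and then $f\to w_0$, we find $\liminf\lambda_*\ge\cE(w_0)\ge\Lambda_2$.

On the other hand, $\cE(|f|)=\cE(f)-4\iint f_+(x)f_-(y)\nu(x-y)\,dx\,dy$. Approximating $\psi_2$ and using Fatou's lemma, we obtain a normalized $f\in\mathcal D$ with $\cE(|f|)<\Lambda_2$. Let $g_\eps=\eps^{-1/2}g(\cdot/\eps)$. For small $\eps$, the symmetric functions $|f|$ and $g_\eps$ have disjoint supports, and
$$
\cE_V(|f|)=\cE(|f|),\qquad\cE_V(g_\eps)<0,\qquad\cE_V(|f|,g_\eps)=O(\eps^{1/2}).
$$
By the min--max principle, $\limsup\lambda_\circ\le\cE(|f|)<\Lambda_2$. Hence $\lambda_\circ<\lambda_*$ for some $\eps>0$.
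\end{proof}

\end{document}
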